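# Global generalised solutions and weak–strong uniqueness for taxis cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global generalised solutions are constructed for taxis cascades of any length, in any space dimension, and for arbitrary integrable initial populations. In particular, the forager–exploiter model is globally solvable without smallness assumptions or damping, and its nutrient equation holds in the usual weak sense. It is also shown that the $L^1$-distance between a generalised solution and a regular one is bounded by a multiple of the initial distance. Thus every generalised solution coincides with the classical solution as long as the latter exists. The class considered includes the minimal Keller–Segel system.

## 1. Introduction

In 2012, Tania et al. [15] proposed a model for mixed populations in which foragers $u$ search for food $w$, while exploiters $v$ follow the foragers:

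$$
\begin{aligned}
\partial_tu&=\Delta u-\chi_1\nabla\cdot(u\nabla w),\\
\partial_tv&=\Delta v-\chi_2\nabla\cdot(v\nabla u),\\
\partial_tw&=d\Delta w-\lambda(u+v)w-\mu w+f .
\end{aligned}\tag{1.1}
$$

It is posed with no-flux conditions in a smooth bounded domain $\Omega\subset\mathbb R^N$.

For $N=1$, global classical solutions exist for data of any size [16]. For $N\ge2$, Winkler [21] constructed global generalised solutions under a smallness condition on $f$ and on the initial nutrient. Later works impose other smallness conditions or add superlinear damping, see e.g. [2, 17]. To our knowledge, it has remained open whether (1.1) has a global solution in any sense for large data when $N\ge2$. There are two obstacles. The drift $\nabla u$ is not known to be integrable, and $v$ is only known to be bounded in $L^1$, so the consumption term might concentrate.

A second question concerns generalised solutions of taxis systems at large. The concepts in [11, 20, 22] replace the equation for a population by an inequality and a bound on its mass. They are consistent: a generalised solution which happens to be smooth is classical. This does not prevent a non-smooth solution from branching off a smooth one. The closest result we know is due to Hömberg, Lasarzik and Plato [10], who prove weak–strong uniqueness for a two-component prey-taxis system by a relative energy method. There the signal is bounded and its gradient is square integrable. Such information is unavailable for the exploiters' signal in (1.1), and for the Keller–Segel system.

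We answer both questions for the following system for $u=(u_0,\dots,u_m)$, $m\ge1$:

$$
\begin{aligned}
&\partial_tu_0=\nabla\cdot J_0+g(x,t,u),\qquad \partial_tu_i=\nabla\cdot J_i\quad(1\le i\le m),\\
&J_i=d_i\nabla u_i-u_i\sum_{j<i}S_{ij}(x,u_0,\dots,u_i)\nabla u_j,\\
&J_i\cdot\nu=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u^{\rm in}.
\end{aligned}\tag{1.2}
$$

The $S_{ij}$ are matrices, and the signal $u_0$ is either consumed or produced:

$$
\text{(C)}\quad g=f-\mu u_0-u_0\sum_{i\ge1}\lambda_iu_i,\qquad\qquad
\text{(P)}\quad g=f-\mu u_0+\sum_{i\ge1}\lambda_iu_i .
$$

System (1.1) is of type (C) with $m=2$. The minimal Keller–Segel system is of type (P) with $m=1$. We prove that (1.2) always has a global generalised solution, and that regular solutions are Lipschitz stable in $L^1$ among all generalised ones. We make no claim about smoothness, conservation of mass, or uniqueness beyond the life span of a regular solution.

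Our starting point is an idea of Zhigun [22], which builds on [11]: in a triangular system of two equations, the coupled cut-off $(M+(n-u)_+^a)(l-v)_+^b$ is dissipated once $M$ is large. We iterate this device along the cascade and use it in two further ways. Cut-offs which decay logarithmically exclude concentration of the consumption term. Cut-offs which are affine on the range of a regular solution turn the mass control into a bound on all defect measures. Renormalisations with compactly supported derivatives, and their use for weak–strong uniqueness, go back in related settings to Fischer [6, 7] and Chen and Jüngel [4]. The estimates for equations with measure data are classical, see [3].

The paper is organised as follows. Section 2 contains a linear estimate and the construction of the cut-offs. The solution concept and the results are stated in Section 3. Section 4 studies regularised problems, and Section 5 proves existence. Stability is proved in Section 6. Section 7 relates our concept to that of [20].

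## 2. Preliminaries

**Notation.** We write $\Omega_t=\Omega\times(0,t)$, $\mathbb R_+=[0,\infty)$, $\partial_i=\partial/\partial u_i$ and $|u|=\sum_i|u_i|$. We put
$$B_{i,n}=\{u\in\mathbb R_+^{m+1}:\ u_j\le n\text{ for all }j\le i\},\qquad B_{-1,n}=\mathbb R_+^{m+1}.$$
For a function $u(x,t)$, a subset of $\mathbb R_+^{m+1}$ is identified with its preimage under $u$. For a measure $\sigma$ we abbreviate $\sigma[t]=\sigma(\overline\Omega\times[0,t])$. Constants $C$ may change from line to line.

### 2.1. The heat equation with measure data

Fix exponents $1<q<s<\frac{N+2}{N+1}$.

**Lemma 2.1.** *Let $d>0$ and $t\le T$. Suppose that $y\in L^2(0,t;H^1(\Omega))$ satisfies*
$$\iint_{\Omega_t}\big(-y\,\partial_t\varphi+(d\nabla y+K)\cdot\nabla\varphi\big)=\int_\Omega y^{\rm in}\varphi(\cdot,0)+\int\varphi\,d\sigma$$
*for all $\varphi\in C^1_c(\overline\Omega\times[0,t))$. Then, with $C$ independent of $t$,*
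$$\|y\|_{L^s(\Omega_t)}+\|\nabla y\|_{L^q(\Omega_t)}\le C\big(\|y^{\rm in}\|_{L^1(\Omega)}+\|K\|_{L^q(\Omega_t)}+|\sigma|[t]\big).$$

*Proof.* Let $\psi$ and $\Psi$ be smooth and compactly supported in $\Omega_t$. Let $\varphi$ solve $-\partial_t\varphi-d\Delta\varphi=\psi-\nabla\cdot\Psi$ with $\partial_\nu\varphi=0$ and $\varphi(\cdot,t)=0$. Then
$$\iint_{\Omega_t}(y\psi+\nabla y\cdot\Psi)=\int_\Omega y^{\rm in}\varphi(\cdot,0)+\int\varphi\,d\sigma-\iint_{\Omega_t}K\cdot\nabla\varphi .$$

We use two known facts about the Neumann Laplacian. First, on bounded time intervals the operators $e^{\tau\Delta}$, $\nabla e^{\tau\Delta}$ and $e^{\tau\Delta}\nabla\cdot$ map $L^p$ to $L^\infty$ with norm at most $C\tau^{-\frac12-\frac N{2p}}$ ([18, Lemma 1.3] and duality). Second, maximal regularity holds in $(W^{1,p'}(\Omega))^*$ [9], so that $\|\nabla\varphi\|_{L^p}\le C\|\Psi\|_{L^p}$ if $\psi=0$ and $2\le p<\infty$.

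Since $q',s'>N+2$, these facts give $\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^{q'}}\le C(\|\psi\|_{L^{s'}}+\|\Psi\|_{L^{q'}})$. The claim follows by duality. ∎

### 2.2. Coupled cut-offs

Fix $S_*>0$. Given $u\in\mathbb R_+^{m+1}$, vectors $p_0,\dots,p_m\in\mathbb R^N$ and matrices with $|S_{ij}|\le S_*$, put
$$J_i=d_ip_i-u_i\sum_{j<i}S_{ij}p_j,\qquad P_i^2=\sum_{j<i}|p_j|^2 .$$
For a $C^2$ function $F(u)$ define
$$D_F=\sum_i\partial_iF\,p_i,\qquad J_F=\sum_i\partial_iF\,J_i,\qquad Q_F=\sum_{i,j}\partial_i\partial_jF\;p_j\cdot J_i .$$
Inequalities between such expressions are meant for all $u$, all $p$ and all such matrices. Along a solution we insert $p_i=\nabla u_i$. For a scalar function $h$ we have
$$Q_{h(F)}=h'(F)Q_F+h''(F)\,D_F\cdot J_F. \tag{2.1}$$
Classical solutions of (1.2) satisfy
$$\partial_tF(u)=\nabla\cdot J_F-Q_F+\partial_0F(u)\,g,\qquad J_F\cdot\nu=0. \tag{2.2}$$

Let $\mathcal F$ be the space of all $F\in C^3(\mathbb R_+^{m+1})$ for which there is a number $n$, called a *level* of $F$, such that $\partial_iF=0$ outside $B_{i,n}$ for each $i$. Let $\mathcal F_i$ consist of those $F\in\mathcal F$ which depend only on $u_0,\dots,u_i$.

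The basic examples are the truncations
$$\xi_i^n(u)=T_n(u_i)\prod_{j<i}\eta_n(u_j).$$
Here $T_n$ and $\eta_n$ are smooth, $T_n$ is non-decreasing, $0\le T_n(r)\le r$ and $0\le\eta_n\le1$. On $[0,n]$ we have $T_n(r)=r$ and $\eta_n=1$. On $[2n,\infty)$, $T_n$ is constant and $\eta_n=0$. Thus $\xi_i^n\in\mathcal F_i$ has level $2n$ and equals $u_i$ on $B_{i,n}$.

If $F\in\mathcal F$ has level $n$, then
$$F(u)=F(\xi_0^n(u),\dots,\xi_m^n(u)). \tag{2.3}$$
Indeed, let $j$ be the first index with $u_j>n$. The truncation leaves $u_0,\dots,u_{j-1}$ unchanged, and $\xi_j^n(u)\ge n$. On $\{u_j\ge n\}$, the function $F$ does not depend on $u_j,\dots,u_m$.

By (2.3), $F$ and its derivatives are bounded. Moreover, in $D_F$, $J_F$ and $Q_F$, every coefficient of $p_j$ is bounded and vanishes outside $B_{j,n}$.

We call $F\in\mathcal F$ *admissible* if $Q_F\ge0$. An admissible $F$ is convex: take $S_{ij}=0$ and $p_j=v_jp$, where $v$ is an eigenvector of the Hessian of $F$. Being eventually constant in each variable, $F$ is then non-increasing in each variable.

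**Lemma 2.2.** *Let $h\in C^3(\mathbb R_+)$ be convex and constant on $[L,\infty)$. Let $\rho=\rho(u_0,\dots,u_{i-1})\ge0$ be smooth and equal to $L$ outside $B_{i-1,n'}$, with $\rho=0$ if $i=0$. Then $G=h(u_i+\rho)+\rho$ belongs to $\mathcal F_i$, and*
$$Q_G\ge\tfrac{d_i}2\,h''(u_i+\rho)|p_i|^2-CP_i^2\,\mathbf 1_{B_{i-1,n'}} .$$

*Proof.* We have $\partial_iG=h'(u_i+\rho)$ and $\partial_jG=(1+h')\partial_j\rho$ for $j<i$, so $G\in\mathcal F_i$. By (2.1),
$$Q_G=h''\,(p_i+D_\rho)\cdot(J_i+J_\rho)+(1+h')Q_\rho .$$
Where $h''\ne0$, we have $u_i\le L$ and $u\in B_{i-1,n'}$. There the scalar product equals $(p_i+O(P_i))\cdot(d_ip_i+O(P_i))$. Young's inequality gives the claim. ∎

**Lemma 2.3.** *For all $i$ and $n$ there is an admissible $H_{i,n}\in\mathcal F_i$ with*
$$Q_{H_{i,n}}\ge\sum_{j\le i}|p_j|^2\mathbf 1_{B_{j,n}} .$$

*Proof.* Set $H_{-1,n}=0$ and argue by induction. In Lemma 2.2 choose $h''\ge2/d_i$ on $[0,n]$, $\rho=0$ on $B_{i-1,n}$, and $n'\ge n$. Then $H_{i,n}=G+MH_{i-1,n'}$ has the required property for large $M$. ∎

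This is the iterated form of the functional in [22].

## 3. Generalised solutions to (1.2)

Throughout, we assume the following.

- $d_i>0$, $\mu,\lambda_i\ge0$, and $0\le f\in C^1(\overline\Omega\times\mathbb R_+)$.
- The $S_{ij}$ are locally Lipschitz on $\overline\Omega\times\mathbb R_+^{i+1}$, and $|S_{ij}|\le S_*$.
- $0\le u_i^{\rm in}\in L^1(\Omega)$ for all $i$. In case (C), also $u_0^{\rm in}\in L^\infty(\Omega)$.

**Definition 3.1 (Generalised solution).** A measurable function $u:\Omega\times(0,\infty)\to\mathbb R_+^{m+1}$ is a *generalised solution* to (1.2) if the following holds for all $T>0$.

(i) $u\in L^\infty(0,T;L^1(\Omega))$, and $\int_\Omega u_i(t)\le\int_\Omega u_i^{\rm in}$ for $i\ge1$ and a.e. $t$.

(ii) There are measurable fields, denoted by $\nabla u_i$, with $\nabla u_i\mathbf 1_{B_{i,n}}\in L^2(\Omega_T)$ for all $n$. For each $F\in\mathcal F$ we have $F(u)\in L^2(0,T;H^1(\Omega))$ and $\nabla F(u)=D_F$.

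(iii) For every admissible $F$ and every $0\le\varphi\in C^1_c(\overline\Omega\times\mathbb R_+)$,
$$\mathcal R_F(\varphi):=\int_\Omega F(u^{\rm in})\varphi(\cdot,0)+\int_0^\infty\!\!\int_\Omega\big(F(u)\partial_t\varphi-J_F\cdot\nabla\varphi-Q_F\varphi+\partial_0F(u)\,g\,\varphi\big)\ge0 .$$

(iv) In case (C), $u_0\in L^\infty(\Omega_T)$, and $u_0$ solves its initial-boundary value problem in the usual weak sense. In case (P), for a.e. $t$,
$$\int_\Omega u_0(t)\le e^{-\mu t}\int_\Omega u_0^{\rm in}+\int_0^te^{-\mu(t-\tau)}\int_\Omega\Big(f(\cdot,\tau)+\sum_{i\ge1}\lambda_iu_i^{\rm in}\Big)\,d\tau .$$

**Remark 3.2 (Defect measures).** For any $F\in\mathcal F$ of level $n$, the functions $MH_{m,n}\pm F$ are admissible when $M$ is large. Hence $\mathcal R_F$ is a signed Radon measure on $\overline\Omega\times\mathbb R_+$, depending linearly on $F$. For a.e. $t$ and all $\phi\in W^{1,\infty}(\Omega)$,
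$$\int_\Omega F(u(t))\phi+\iint_{\Omega_t}\big(J_F\cdot\nabla\phi+Q_F\phi-\partial_0F(u)g\phi\big)+\int_{\overline\Omega\times[0,t]}\phi\,d\mathcal R_F=\int_\Omega F(u^{\rm in})\phi. \tag{3.1}$$

**Theorem 3.3 (Existence).** *System (1.2) has a generalised solution. In particular, so does (1.1), for all $N$, all $\chi_1,\chi_2$ and data of any size.*

For $m=1$ in case (P), this is a variant of the existence theorem in [22].

A *regular solution* on $(0,T)$ is a non-negative weak solution $U$ of (1.2) which belongs to $L^\infty(0,T;W^{1,\infty}(\Omega))$. Classical solutions with bounded gradient are examples. By the usual chain rule, a regular solution satisfies $\mathcal R_F=0$ on $[0,T)$ for all $F\in\mathcal F$.

**Theorem 3.4 (Stability and weak–strong uniqueness).** *Let $U$ be a regular solution on $(0,T)$ with data $U^{\rm in}$, and let $u$ be a generalised solution with data $u^{\rm in}$. Put $\delta=\|u^{\rm in}-U^{\rm in}\|_{L^1(\Omega)}$. Then*
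$$\|u-U\|_{L^1(\Omega_T)}+\operatorname*{ess\,sup}_{0<t<T}\ \sum_{i\ge1}\int_\Omega\big(u_i^{\rm in}-u_i(t)\big)\le C\delta .$$
*The constant depends only on the system, on $T$, on $U$ and, in case (C), on a bound for $\|u_0\|_{L^\infty(\Omega_T)}$. In particular, $u=U$ in $\Omega_T$ if $u^{\rm in}=U^{\rm in}$.*

**Remark 3.5 (Blow-up).** For the minimal Keller–Segel system in a ball with $N\ge3$, any positive smooth radial data can be approximated in $L^1$ by data which lead to blow-up [19]. Theorem 3.4 shows that the resulting generalised solutions nevertheless converge to the regular solution on its interval of existence. The mass they lose there is $O(\delta)$.

The theorem also covers the solutions constructed in [20] for tensor-valued sensitivities, which are logarithmic supersolutions in the following sense.

**Proposition 3.6.** *Let $m=1$ in case (C), and let $u\ge0$ satisfy (i) and (iv). Suppose that $u_0$ and $\ln(1+u_1)$ belong to $L^2(0,T;H^1(\Omega))$ for all $T$, and that $\mathcal R_F\ge0$ for the single function $F=-\ln(1+u_1)$. Then $u$ is a generalised solution.*

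Such a solution is therefore unique whenever a global regular solution exists. For constant scalar sensitivity and smooth compatible data, global classical solutions have recently been obtained in [13].

## 4. Smooth regularisations for (1.2)

Choose $S_{ij}^k\in C_c^\infty(\Omega\times\mathbb R_+^{i+1})$ with $|S^k_{ij}|\le S_*$ and $S_{ij}^k\to S_{ij}$ locally uniformly in $\Omega\times\mathbb R_+^{i+1}$. Choose non-negative data $u^{{\rm in},k}\in C_c^\infty(\Omega)$ converging to $u^{\rm in}$ in $L^1(\Omega)$. In case (C), let $u_0^{{\rm in},k}$ be uniformly bounded.

The corresponding problem (1.2) has a non-negative local classical solution $u^k$. Since $S_{ij}^k$ vanishes for large $u_i$, the maximum principle bounds $u_1^k,\dots,u_m^k$, and then $u_0^k$ on finite time intervals. For triangular systems such bounds imply global existence [1].

In this section $T$ is fixed and all constants are independent of $k$.

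### 4.1. Basic properties

The masses of $u^k_1,\dots,u^k_m$ are conserved. In case (C), $u_0^k\le C$ by comparison. In case (P), the relation in (iv) holds with equality. Hence in both cases
$$\|u^k\|_{L^\infty(0,T;L^1(\Omega))}+\|g(\cdot,u^k)\|_{L^1(\Omega_T)}\le C. \tag{4.1}$$
Integrating (2.2) with $F=H_{m,n}$ and using Lemma 2.3, we get
$$\|\nabla u_i^k\,\mathbf 1_{B_{i,n}}\|_{L^2(\Omega_T)}\le C(n)\qquad\text{for all }i,n. \tag{4.2}$$

### 4.2. Uniform integrability of the consumption term

In this subsection we consider case (C). For a $C^2$ function $\zeta(u_1,\dots,u_m)$ set
$$\mathcal N(\zeta)=\sup_k\Big(\sup_{t\le T}\|1-\zeta(u^k(t))\|_{L^1(\Omega)}+\iint_{\Omega_T}\big(|Q_\zeta|+|D_\zeta|^2+|J_\zeta|^2\big)\Big),$$
where the integrand is evaluated along $u^k$.

**Lemma 4.1.** *For each $i\le m$ and $\varepsilon>0$ there is a compactly supported $C^2$ function $\zeta:\mathbb R_+^i\to[0,1]$ of $u_1,\dots,u_i$ with $\mathcal N(\zeta)\le\varepsilon$.*

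*Proof.* For $i=0$ take $\zeta=1$. Let $\eta$ be such a function of $u_1,\dots,u_{i-1}$. For $L\ge1$ put
$$\ell=\ln(1+u_i),\qquad \theta=(\eta-\ell/L)_+,\qquad \zeta=\theta^3 .$$
Then $\zeta$ is $C^2$ and compactly supported, and
$$0\le1-\zeta\le3(1-\eta)+3u_i/L. \tag{4.3}$$

Along $u^k$ we have $J_\ell=d_i\nabla\ell+O(P_i)$ and $Q_\ell=-\nabla\ell\cdot J_\ell$. By (2.1),
$$Q_\zeta=3\theta^2\Big(Q_\eta+\frac{\nabla\ell\cdot J_\ell}L\Big)+6\theta\Big(D_\eta-\frac{\nabla\ell}L\Big)\cdot\Big(J_\eta-\frac{J_\ell}L\Big).$$
Introduce
$$W=d_i\Big(\frac{3\theta^2}L+\frac{6\theta}{L^2}\Big)|\nabla\ell|^2,\qquad E=|Q_\eta|+|D_\eta|^2+|J_\eta|^2+\frac{P_i^2}L\mathbf 1_{\operatorname{supp}\eta}.$$
Young's inequality gives, with $C$ independent of $\eta$ and $L$,
$$|Q_\zeta-W|\le\tfrac12W+CE,\qquad |D_\zeta|^2+|J_\zeta|^2\le C(W+E). \tag{4.4}$$

Since $u_0^k$ is bounded, (4.2) yields $\iint_{\Omega_T}E\le\mathcal N(\eta)+C_\eta/L$. By (2.2) and (4.3),
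$$\iint_{\Omega_T}Q_\zeta\le\int_\Omega\big(1-\zeta(u^k(T))\big)\le3\mathcal N(\eta)+C/L .$$
The first inequality in (4.4) now bounds $\iint W$, and we obtain $\mathcal N(\zeta)\le C\mathcal N(\eta)+C_\eta/L$. It remains to choose first $\eta$ and then $L$. ∎

**Lemma 4.2.** *The functions $a^k=u_0^k\sum_{i\ge1}\lambda_iu_i^k$ are uniformly integrable in $\Omega_T$.*

*Proof.* Take $\zeta$ from Lemma 4.1 with $i=m$ and $\varepsilon\le1$, and put $\Theta=1-\zeta(u^k)$. By (2.2),
$$\frac d{dt}\int_\Omega u_0^k\Theta=\int_\Omega(d_0D_\zeta+J_\zeta)\cdot\nabla u_0^k+\int_\Omega u_0^kQ_\zeta+\int_\Omega(f-\mu u_0^k-a^k)\Theta .$$
Both $\|u_0^k\|_{L^\infty}$ and $\|\nabla u_0^k\|_{L^2}$ are bounded, so $\iint_{\Omega_T}a^k\Theta\le C\sqrt\varepsilon$. Where $\Theta\ne1$, the function $a^k$ is bounded by a constant depending only on $\zeta$. This proves the claim. ∎

## 5. Construction of a generalised solution to (1.2): proof of Theorem 3.3

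We pass to subsequences without relabelling, and use diagonal arguments in $n$ and $T$.

### 5.1. Almost everywhere convergence

Let $F\in\mathcal F$. Due to (2.2), (4.1) and (4.2), the sequence $F(u^k)$ is bounded in $L^2(0,T;H^1(\Omega))$, and its time derivative is bounded in $L^1(0,T;(W^{1,N+1}(\Omega))^*)$. By the Aubin–Lions lemma [14, Corollary 4], we may assume that each $\xi_i^n(u^k)$ converges a.e. and weakly in $L^2(0,T;H^1(\Omega))$.

Due to (4.1), $\xi_i^n(u^k)=u_i^k$ outside a subset of $\Omega_T$ of measure at most $C/n$. Hence $(u^k)$ is Cauchy in measure, and we may assume that $u^k\to u$ a.e. Fatou's lemma gives (i), and also (iv) in case (P).

In case (C), Lemma 4.2 and Vitali's theorem give $g(\cdot,u^k)\to g(\cdot,u)$ in $L^1(\Omega_T)$. Thus (iv) holds in this case as well.

### 5.2. Convergence in the variational formulation

On $B_{i,n}$ define $\nabla u_i=\nabla\xi_i^n(u)$. This does not depend on $n$, because the gradients of two Sobolev functions agree a.e. where the functions agree.

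Let $F\in\mathcal F$ have level $n$. In $D_F$, $J_F$ and $Q_F$ we may replace $\nabla u_j^k$ by $\nabla\xi_j^n(u^k)$. These gradients converge weakly in $L^2$, and their coefficients converge boundedly and a.e. Hence $D_F$ and $J_F$ converge weakly, and (ii) follows.

Now let $F$ be admissible and $\varphi\ge0$. Then $Q_F\varphi=A^kp^k\cdot p^k$, where $p^k\rightharpoonup p$ in $L^2$ and the non-negative symmetric matrices $A^k$ converge boundedly and a.e. to $A$. Thus $\sqrt{A^k}p^k\rightharpoonup\sqrt Ap$, and $\iint Q_F\varphi$ is lower semicontinuous along the sequence.

The term $\iint\partial_0F\,g\,\varphi$ converges in case (C). In case (P), the part $\partial_0F\,(f-\mu u_0^k)$ converges boundedly. The remaining part is non-positive, so Fatou's lemma applies to it.

Since $\mathcal R_F=0$ for each $u^k$, taking the upper limit yields (iii). Theorem 3.3 is proved. ∎

## 6. Regular solutions to (1.2): proof of Theorem 3.4

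Put
$$n_0=1+\max_i\|U_i\|_{L^\infty(\Omega_T)},\qquad e=\min\{|u-U|,1\},\qquad z_i=\nabla u_i-\nabla U_i,$$
$$\Lambda=\Lambda(t)=\delta+\|e\|_{L^q(\Omega_t)} .$$
Note that $e=1$ wherever $u\notin B_{m,n_0}$. All estimates below hold for a.e. $t\in(0,T)$. The constants may depend on the cut-offs involved, but not on $t$.

### 6.1. Consequences of the mass control

For $i\ge1$, and for $i=0$ in case (P), Definition 3.1 gives $\int_\Omega(u_i-U_i)(t)\le C\delta$. Therefore
$$\int_\Omega|u_i-U_i|=2\int_\Omega(U_i-u_i)_++\int_\Omega(u_i-U_i)\le2n_0\int_\Omega e+C\delta .$$
In case (C) we have $|u_0-U_0|\le Ce$. In both cases $|g(u)-g(U)|\le C|u-U|$. Testing the equations for $u_0$ and $U_0$ with $1$ in case (C), we conclude that
$$\|u-U\|_{L^1(\Omega_t)}\le C\Lambda,\qquad \int_\Omega(u_i-U_i)(t)\le C\Lambda\quad(0\le i\le m). \tag{6.1}$$

For each $F\in\mathcal F$,
$$|\partial_0F(u)g(u)-\partial_0F(U)g(U)|\le C|u-U|. \tag{6.2}$$
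Subtracting the identities (3.1) for $u$ and $U$ with $\phi=1$, we thus obtain
$$\mathcal R_F[t]+\iint_{\Omega_t}\big(Q_F[u]-Q_F[U]\big)+\int_\Omega\big(F(u(t))-F(U(t))\big)\le C\Lambda. \tag{6.3}$$
Here $\mathcal R_F$ refers to $u$, and $Q_F[u]$, $Q_F[U]$ denote $Q_F$ evaluated along the two solutions.

### 6.2. Induction along the cascade

**Lemma 6.1.** *Let $0\le i\le m$, let $n\ge n_0+1$, and put $y_i=\xi_i^n(u)-U_i$. For all admissible $H\in\mathcal F_i$ and all $\phi\in W^{1,\infty}(\Omega)$,*
$$\|y_i\|_{L^s(\Omega_t)}+\|z_i\mathbf 1_{B_{i,n}}\|_{L^q(\Omega_t)}\le C\Lambda, \tag{6.4}$$
$$\Big|\int_\Omega y_i(t)\phi\Big|\le C\|\phi\|_{W^{1,\infty}}\Lambda, \tag{6.5}$$
$$\mathcal R_H[t]+\|z_i\mathbf 1_{B_{i,n}}\|^2_{L^2(\Omega_t)}\le C\Lambda. \tag{6.6}$$

*Proof.* Assume the lemma for all indices below $i$ and for all $n$. For $i=0$ nothing is assumed. Write $\xi=\xi_i^n$ and $A=B_{i,2n}\setminus B_{i,n}$.

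**Step 1: the defect of the truncation.** We show that
$$|\mathcal R_\xi|[t]+\iint_{\Omega_t}|Q_\xi[u]|\le C\Lambda. \tag{6.7}$$

Apply Lemma 2.2 with $L=3n+1$ and the following choices:

- $h(r)=-r$ on $[0,n_0]$, and $h''>0$ on $(n_0,L)$;
- $\rho=0$ on $B_{i-1,n_0}$, $\rho\le n$ on $B_{i-1,2n}$, and $\rho\ge n$ outside $B_{i-1,n}$.

The resulting function $G$ satisfies $G\ge-u_i$ everywhere, with equality on $B_{i,n_0}$. On $A$ we have $n\le u_i+\rho\le3n$, so $h''(u_i+\rho)$ is bounded below there. Moreover, $G$ is affine on $B_{i,n_0}$ and $\xi$ is affine on $B_{i,n}$. With $A'=B_{i-1,n'}\setminus B_{i,n_0}$ and a suitable $n'\ge2n$, it follows that
$$Q_G\ge c|p_i|^2\mathbf 1_A-CP_i^2\mathbf 1_{A'},\qquad |Q_\xi|\le C|p_i|^2\mathbf 1_A+CP_i^2\mathbf 1_{A'}, \tag{6.8}$$
for some $c>0$.

Hence $G\pm\varepsilon\xi+MH_{i-1,n'}$ are admissible for small $\varepsilon>0$ and large $M$. Consequently,
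$$\varepsilon|\mathcal R_\xi|\le\mathcal R_G+M\mathcal R_{H_{i-1,n'}} .$$
Since $e=1$ on $A'$ and $\nabla U$ is bounded, the induction hypothesis (6.6) gives
$$\mathcal R_{H_{i-1,n'}}[t]+\iint_{\Omega_t}P_i^2\mathbf 1_{A'}\le C\Lambda .$$

Now use (6.3) with $F=G$. We have $Q_G[U]=0$ and $G(u)-G(U)\ge U_i-u_i$. Due to (6.1),
$$\mathcal R_G[t]+\iint_{\Omega_t}Q_G[u]\le C\Lambda .$$
The last three displays and the first inequality in (6.8) yield
$$\varepsilon|\mathcal R_\xi|[t]+c\iint_{\Omega_t}|\nabla u_i|^2\mathbf 1_A\le C\Lambda .$$
The second inequality in (6.8) now gives (6.7).

**Step 2: a linear equation for $y_i$.** Since $\xi(U)=U_i$ and $Q_\xi[U]=0$, the function $y_i$ satisfies the equation in Lemma 2.1 with $d=d_i$ and
$$
\begin{aligned}
y^{\rm in}&=\xi(u^{\rm in})-\xi(U^{\rm in}),\\
K&=(J_\xi-d_iD_\xi)[u]-(J_\xi-d_iD_\xi)[U],\\
\sigma&=\big(\partial_0\xi(u)g(u)-\partial_0\xi(U)g(U)-Q_\xi[u]\big)\,dx\,dt-\mathcal R_\xi .
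\end{aligned}
$$
Clearly $\|y^{\rm in}\|_{L^1}\le C\delta$. Due to (6.1), (6.2) and (6.7), we have $|\sigma|[t]\le C\Lambda$.

The expression $J_\xi-d_iD_\xi$ does not contain $p_i$. Its coefficients are bounded and locally Lipschitz in $u$, and they vanish outside $B_{i-1,2n}$. Hence
$$|K|\le C\sum_{j<i}|z_j|\mathbf 1_{B_{j,2n}}+Ce .$$
The induction hypothesis (6.4) gives $\|K\|_{L^q(\Omega_t)}\le C\Lambda$. Lemma 2.1 now yields
$$\|y_i\|_{L^s(\Omega_t)}+\|\nabla y_i\|_{L^q(\Omega_t)}\le C\Lambda .$$
This proves (6.4), because $\nabla y_i=z_i$ on $B_{i,n}$. Furthermore, by (3.1),
$$\int_\Omega y_i(t)\phi=\int_\Omega y^{\rm in}\phi-\iint_{\Omega_t}(d_i\nabla y_i+K)\cdot\nabla\phi+\int_{\overline\Omega\times[0,t]}\phi\,d\sigma ,$$
and (6.5) follows. Both estimates are now available for all indices up to $i$ and all $n\ge n_0+1$.

**Step 3: the remaining defects.** Let $H\in\mathcal F_i$ be admissible, with level $l\ge n_0+1$. By (2.3) and convexity,
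$$H(u)-H(U)\ge\sum_{j\le i}\partial_jH(U)\,\big(\xi_j^l(u)-U_j\big).$$
Applying (6.5) with $\phi=\partial_jH(U(t))$, we find
$$\int_\Omega\big(H(u(t))-H(U(t))\big)\ge-C\Lambda .$$

Let $\widetilde Q_H$ be the form $Q_H$ with its coefficients evaluated at $u$ and with $p_j=z_j$. Then $\widetilde Q_H\ge0$. Expanding $\nabla u_j=z_j+\nabla U_j$ gives
$$Q_H[u]-Q_H[U]\ge\widetilde Q_H-C\sum_{j\le i}|z_j|\mathbf 1_{B_{j,l}}-Ce .$$
Due to (6.3) and (6.4), it follows that
$$\mathcal R_H[t]+\iint_{\Omega_t}\widetilde Q_H\le C\Lambda .$$
This bounds $\mathcal R_H[t]$. The particular choice $H=H_{i,n}$ bounds the second term in (6.6). ∎

### 6.3. Conclusion

Fix $n=n_0+1$. We claim that $e\le\sum_i|y_i|$. If $u\in B_{m,n}$, then $y_i=u_i-U_i$ for all $i$. Otherwise, the first index $j$ with $u_j>n$ satisfies $\xi_j^n(u)\ge n$, so that $y_j\ge1$.

Due to (6.4) and continuity in $t$, we therefore have
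$$\|e\|_{L^s(\Omega_t)}\le C_0\big(\delta+\|e\|_{L^q(\Omega_t)}\big)\qquad\text{for all }t\le T .$$
Choose $\tau>0$ with $C_0(\tau|\Omega|)^{\frac1q-\frac1s}\le\frac12$. By Hölder's inequality, for $t\le t'\le\min\{t+\tau,T\}$,
$$\|e\|_{L^s(\Omega_{t'})}\le2C_0\big(\delta+\|e\|_{L^q(\Omega_t)}\big).$$
Starting from $t=0$, finitely many such steps give $\Lambda(T)\le C\delta$. By (6.1), $\|u-U\|_{L^1(\Omega_T)}\le C\delta$.

Finally, let $i\ge1$. We have $u_i\ge\xi_i^n(u)$, and the mass of $U_i$ is conserved. Hence (6.5) with $\phi=1$ gives
$$\int_\Omega\big(u_i^{\rm in}-u_i(t)\big)\le\delta-\int_\Omega y_i(t)\le C\delta .$$
Theorem 3.4 is proved. ∎

## 7. Logarithmic supersolutions: proof of Proposition 3.6

Put $Y=(Y_0,Y_1)=(u_0,\ln(1+u_1))$ and $\nabla u_1=(1+u_1)\nabla Y_1$. Then (ii) holds. By assumption,
$$\partial_tY_0=\nabla\cdot K_0+b_0,\qquad \partial_tY_1\ge\nabla\cdot K_1+b_1$$
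in the weak sense, including the initial and no-flux conditions. Here $K_0=J_0$ and $K_1=J_1/(1+u_1)$ belong to $L^2(\Omega_T)$, while $b_0=g$ and $b_1=K_1\cdot\nabla Y_1$ belong to $L^1(\Omega_T)$.

Let $F$ be admissible and write $F(u)=\widetilde F(Y)$. The function $\widetilde F$ has bounded derivatives and is non-increasing in $Y_1$.

Let $R_\varepsilon=e^{\varepsilon\Delta}$ be the Neumann heat semigroup, and put $Y^\varepsilon=R_\varepsilon Y$. Since $R_\varepsilon$ preserves positivity, the above relations may be smoothed in $x$. For fixed $x$, the function $Y_0^\varepsilon$ is then absolutely continuous in $t$, and $Y_1^\varepsilon$ is the sum of an absolutely continuous function and a non-decreasing one. The chain rule in the single variable $t$ gives, for $\varphi\ge0$,
$$-\iint\widetilde F(Y^\varepsilon)\partial_t\varphi-\int_\Omega\widetilde F(R_\varepsilon Y^{\rm in})\varphi(\cdot,0)\le\sum_{j=0,1}\iint\big(b_j\psi_j^\varepsilon-K_j\cdot\nabla\psi_j^\varepsilon\big),$$
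where $\psi_j^\varepsilon=R_\varepsilon\big(\partial_j\widetilde F(Y^\varepsilon)\varphi\big)$.

As $\varepsilon\to0$, the functions $\psi_j^\varepsilon$ remain bounded and converge to $\partial_j\widetilde F(Y)\varphi$ in $L^2(0,T;H^1(\Omega))$. The limit inequality is $\mathcal R_F(\varphi)\ge0$, which is (iii). ∎
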